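\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\E{\mathbb E}
\def\PG{\mathrm{PG}}

\title{The threshold for counting caps in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $r\geq 3$, the number of caps of size $m$ in $\PG(r,q)$ is at most $\binom{(1+o(1))q^{r-1}}{m}$ as soon as $m\geq Cq^{(r-1)/2}\sqrt{\ln q}$, and that this range is best possible up to the value of $C=C(r)$. In $\PG(3,q)$, where the bound is asymptotically sharp, Mattheus and Van de Voorde \cite{MV} proved it for $m\geq Cq\ln^3q$, and a method of Nenadov \cite{Nenadov} gives it for $m\gg q\ln^{3/2}q$. The proof builds containers out of plane sections.\\
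As a consequence, we find the order of magnitude of the largest cap in a $p$-random subset of $\PG(3,q)$ for all $p\gg q^{-3}$, closing the logarithmic gaps in \cite{MV}. In $\PG(r,q)$ we do so for $q^{-r}\ll p\leq q^{-(r-1)/2}\sqrt{\ln q}$.
\end{abstract}

\section{Introduction}

A {\em cap} in $\PG(r,q)$ is a point set meeting every line in at most two points; a cap in a plane is also called an {\em arc}. For $q>2$ the largest caps in $\PG(3,q)$ are the {\em ovoids}, which have $q^2+1$ points. The subsets of one ovoid already provide $\binom{q^2+1}{m}$ caps of size $m$, where we count point sets rather than isomorphism classes. For small $m$ this is a poor estimate, since most sets of $m$ points are then caps. It is natural to ask from which size onwards the estimate becomes accurate.

For arcs, this question was studied by Roche-Newton and Warren \cite{RW}, Bhowmick and Roche-Newton \cite{BR}, and Chen, Liu, Nie and Zeng \cite{CLNZ}, by means of the hypergraph {\em container} method \cite{BMS,ST}. For caps, Mattheus and Van de Voorde proved the following.

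\begin{theorem}\label{thm:MV}{\rm \cite[Corollary 3.10]{MV}}
There is a constant $C$ such that for $m\geq Cq\ln^3q$, there are at most $\binom{(1+o(1))q^2}{m}$ caps of size $m$ in $\PG(3,q)$.
\end{theorem}

Nenadov \cite{Nenadov} subsequently showed that there are at most $\binom{(1+o(1))q}{m}$ arcs of size $m\gg q^{1/2}\ln^{3/2}q$ in $\mathbb F_q^2$, where $f\gg g$ means $g=o(f)$. He used graph containers in the manner of \cite{KW,KLRS}, and remarked that his ideas also apply to some of the problems in \cite{MV}. In $\PG(r,q)$ they lead to the range $m\gg q^{(r-1)/2}\ln^{3/2}q$ (see Corollary \ref{cor:largem}). We are not aware of any result beyond this. \\

In this paper we show that for $r\geq3$ the correct power of the logarithm is $1/2$. In particular, Theorem \ref{thm:MV} holds for $m\geq Cq\sqrt{\ln q}$ and fails for $m\leq cq\sqrt{\ln q}$, for suitable constants $C,c>0$.

The exponent $3/2$ is where the usual argument stops. A container in $\PG(3,q)$ is determined by a {\em fingerprint} of about $q\sqrt{\ln q}$ points. Each of these is chosen from $q^3$ rather than $q^2$ points, so that a factor $\exp(\Theta(q\ln^{3/2}q))$ is lost. We do not shorten the fingerprint, but we make its points cheaper. We take them from an auxiliary set $B$ which resembles an ovoid, in blocks of $q^{0.9}$ coplanar points. Most plane sections of $B$ resemble arcs, and so they lie almost entirely in one of $\exp(q^{0.8})$ sets of about $q$ points. Naming such a set has a negligible cost per point of the block, and afterwards a random point of the set has a good chance of being in $B$. This gives a smaller family of containers, which in turn gives a larger set $B$, and we iterate. \\

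A closely related problem is to find the size of the largest cap in a {\em $p$-random} subset of $\PG(r,q)$, in which the points are kept independently with probability $p$. In the plane this is known up to powers of logarithms \cite{CLNZ}, and Lim, Nie and Zeng \cite{LNZ} found the asymptotic value for $p\geq q^{-1/2}\log^3q$. For $r\geq3$ and $q^{-(r+1)/2}\leq p\leq q^{-(r-1)/2}\ln^2q$, the answer was shown in \cite[Theorem 3.7]{MV} to lie between $\Omega(q^{(r-1)/2}/\ln q)$ and $O(q^{(r-1)/2}\ln^2q)$. We will see that it is not constant in this range. For example, in $\PG(3,q)$ it is asymptotically almost surely
\[
\begin{cases}
\Theta(pq^3) & q^{-3}\ll p\leq q^{-2},\\
\Theta\big(q\sqrt{\ln(2pq^2)}\big) & q^{-2}\leq p\leq q^{-1}\sqrt{\ln q},\\
\Theta(pq^2) & q^{-1}\sqrt{\ln q}\leq p\leq 1,
\end{cases}
\]
and it equals $(1+o(1))pq^2$ when $p\gg q^{-1}\sqrt{\ln q}$. A similar logarithmic growth is known for Sidon sets in random sets of integers \cite{KLRS}.

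\paragraph{Organisation of the paper and main results}

Section \ref{sec:tools} contains two tools, a {\bf container lemma for caps} and an {\bf entropy inequality}. In Section \ref{sec:planes} we construct {\bf containers from plane sections} (Theorem \ref{thm:cheap}), which is the main new ingredient. In Section \ref{sec:iteration} we iterate this construction and obtain, for every $r\geq 3$:
\begin{itemize}
\item the upper bound $\binom{(1+o(1))q^{r-1}}{m}$ on the number of caps of size $m\geq Cq^{(r-1)/2}\sqrt{\ln q}$ (Theorem \ref{thm:count});
\item the bounds for caps in $p$-random subsets of $\PG(r,q)$ (Theorem \ref{thm:random});
\item the optimality of the range for $m$, up to the constant $C$ (Corollary \ref{cor:sharp}).
\end{itemize}

\section{Containers and entropy}\label{sec:tools}

\textbf{Notation.} Throughout, $r\geq3$ is fixed and $q$ is sufficiently large in terms of $r$ and all other constants. The upper entries of binomial coefficients are rounded up. We put
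\[L=\frac{q^r-1}{q-1},\hspace{1cm} N=qL+1,\hspace{1cm} t=\sqrt{L\ln q},\hspace{1cm}\eta=(\ln q)^{-1/4}.\]
Thus $\PG(r,q)$ has $N$ points, each of which is on $L\geq q^2$ lines. For a point set $B$ and a point $x$, let $P_B(x)$ be the number of ordered pairs of distinct points of $B\setminus\{x\}$ which are collinear with $x$. For $B\neq\emptyset$ put
\[\varphi_B(x)=\frac{L\,P_B(x)}{|B|^2}.\]
One should think of $\varphi_B(x)$ as being close to $1$ for a random set $B$, whereas it is $0$ if $B\cup\{x\}$ is a cap.

For a point set $Z$, let $G_Z$ be the graph in which distinct points $y,z$ are adjacent if the line $yz$ contains a point of $Z\setminus\{y,z\}$. Every cap containing $Z$ is independent in $G_Z$. Moreover,
\begin{equation}\label{eq:edges}
2e(G_Z[B])\leq\sum_{x\in Z}P_B(x),\hspace{.6cm}\text{and}\hspace{.6cm}\sum_{x\in Z}P_B(x)\leq 4e(G_Z[B])\ \text{ if $Z$ is a cap}.
\end{equation}

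We call a set $U$ {\em thin} if $P_U(x)\leq\eta L$ for all $x\in U$. Subsets of thin sets are thin. Summing $n(n-1)\geq2(n-1)$ over the lines through $x\in U$ gives $P_U(x)\geq2(|U|-1-L)$, so a thin set has at most $(1+\eta)L$ points. \\

Besides the inequalities of Markov and Chebyshev, we need the following standard estimates, see \cite{AS,McDiarmid}. \\

\noindent\textbf{Chernoff bounds.} If $X$ is a sum of independent indicator variables, then $\Pr(X\leq\E X/2)\leq e^{-\E X/8}$, and $\Pr(X\geq u)\leq(e\,\E X/u)^u$ for $u\geq\E X$. \\

\noindent\textbf{McDiarmid's inequality.} If $X$ is a function of $k$ independent variables, and changing one of them changes $X$ by at most $c$, then $\Pr(X\leq\E X-u)\leq\exp(-2u^2/(kc^2))$ for $u>0$.

\subsection{A container lemma for caps}

The first part of the next lemma is a form of the Kleitman--Winston argument \cite{KW} as used in \cite{KLRS,Nenadov}. The second part is in the spirit of the container algorithms of \cite{BMS,ST}.

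\begin{lemma}\label{lem:KW}
Let $K\geq1$ and $R\geq2L$, and let $W$ be a set of at most $Re^K$ points.
\begin{enumerate}
\item There is a map $T\mapsto U(T)$ such that every cap $I\subset W$ has a subset $T$ with $I\subset T\cup U(T)$, $|U(T)|\leq R$ and $|T|\leq7\sqrt{LK}$.
\item If $R=2L$, there is a map $T\mapsto U(T)$ such that every cap $I\subset W$ has a subset $T$ with $I\subset T\cup U(T)$, $U(T)$ thin and $|T|\leq7\sqrt{LK}+18\sqrt L/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ordering of the points, and start with $B=W$ and $Z=T=\emptyset$. There are two kinds of steps at a point $v\in B$. Both remove $v$ from $B$, and do nothing else if $v\notin I$. If $v\in I$, the step is {\em successful} and $v$ is added to $T$. In that case a {\em deletion step} also removes the $G_Z$-neighbours of $v$ from $B$, while a {\em projection step} adds $v$ to $Z$. At all times $Z\subset T\subset I\subset T\cup B$ and $B\cap T=\emptyset$. Degrees below refer to the current graph $G_Z[B]$, and we always use the first eligible point.

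\textbf{First stage.} Put $\beta=\sqrt{K/L}$. As long as $|B|>R$, perform a deletion step at a point of degree at least $\beta|B|$ if there is one, and otherwise a projection step at the first point of $B$. A successful deletion step multiplies $|B|$ by at most $1-\beta$, so there are at most $K/\beta+1$ of them. For $x\in Z$, the Cauchy--Schwarz inequality gives $P_B(x)\geq|B|^2/L-|B|\geq|B|^2/(2L)$. Just before a projection step, \eqref{eq:edges} therefore yields $|Z||B|^2/(2L)\leq2\beta|B|^2$, that is, $|Z|\leq4\beta L$. Hence this stage ends with $|T|\leq K/\beta+4\beta L+2\leq7\sqrt{LK}$. For the first part we stop here.

\textbf{Second stage.} Now $|B|\leq2L$. Perform a deletion step at a point of degree at least $\sqrt L$ if there is one, and otherwise a projection step at a point $v$ with $P_B(v)>\eta L$. When neither is possible we stop, and then $B$ is thin. There are at most $2\sqrt L$ successful deletion steps.

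A projection step raises each degree by less than $q$. So from the first projection step of this stage onwards, all degrees are at most $\sqrt L+q\leq2\sqrt L$. An edge stays in the graph until one of its endpoints is removed. Charging it to that endpoint (or to either endpoint if it survives), we see that at most $4L^{3/2}$ different edges occur in this period. After a successful projection step at $v$, more than $\eta L/2$ of these edges lie on lines through $v$. As $Z$ is a cap, an edge is counted for at most two points $v$. So there are at most $16\sqrt L/\eta$ successful projection steps.

In both cases, the procedure runs in the same way if $I$ is replaced by the final set $T$. The final set $B$ is thus a function $U(T)$ of $T$.
\end{proof}

Taking for $W$ the set of all points, with $R=2L$ and $K=\ln q$, we obtain the following.

\begin{cor}\label{cor:largem}
Every cap is contained in one of $\exp(O(t\ln q))$ sets of size at most $(1+2\eta)L$. In particular, the number of caps of size $m\gg t\ln q$ is at most $\binom{(1+o(1))L}{m}$.
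\end{cor}

\begin{proof}
Use the sets $T\cup U(T)$, for which $|T|\leq8t\leq\eta L$. The second statement follows since $c^m\binom am\leq\binom{ca}{m}$ for $c\geq1$ and integers $a$.
\end{proof}

\subsection{An entropy inequality}

Conditioning on a few terms of an exchangeable sequence makes the remaining terms almost pairwise independent. This idea is known as {\em pinning} or {\em correlation rounding} \cite{Montanari,RT}; see \cite{KS} for a use of it close to the container method. For a graph $G$ and a probability measure $\mu$ on its vertices, write $a_G(\mu)=\sum_{y\sim z}\mu(y)\mu(z)$, the sum being over ordered pairs of adjacent vertices. Entropies are taken to base $e$.

\begin{lemma}\label{lem:pinning}
Let $X_1,\dots,X_n$ be an exchangeable sequence of random vertices of a graph $G$. Let $\mu_j$ be the conditional distribution of $X_{j+1}$ given $X_1,\dots,X_j$, and let $h_j=H(X_{j+1}\mid X_1,\dots,X_j)$. Then for $0\leq j\leq n-2$ we have $h_j\geq h_{j+1}$ and
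\[\E\,a_G(\mu_j)\leq2\Pr(X_1\sim X_2)+2(h_j-h_{j+1}).\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the conditional distribution of $(X_{j+1},X_{j+2})$ given $X_1,\dots,X_j$. By exchangeability both of its marginals equal $\mu_j$, and $h_j-h_{j+1}$ is the expected relative entropy of $\sigma$ with respect to $\mu_j\otimes\mu_j$. For every function $\psi$, this relative entropy is at least $\E_\sigma\psi-\ln\E_{\mu_j\otimes\mu_j}e^\psi$. Taking $\psi=-1$ on adjacent pairs and $\psi=0$ elsewhere, we get the lower bound
\[-\sigma(y\sim z)-\ln\big(1-(1-1/e)a_G(\mu_j)\big)\geq-\sigma(y\sim z)+a_G(\mu_j)/2.\]
Now take expectations.
\end{proof}

As a first consequence, a graph with many independent sets has a large sparse induced subgraph. We call a sequence of vertices {\em independent} if no two of its entries are adjacent; repetitions are allowed.

\begin{lemma}\label{lem:sparse}
Let $n\geq10$ and $\kappa>0$, and let $G$ be a graph on a non-empty set $U$ with at least $(e^{-\kappa}|U|)^n$ independent sequences of length $n$. Then there is a set $B\subset U$ with
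\[|B|\geq e^{-700\kappa}|U|\hspace{1cm}\text{and}\hspace{1cm}e(G[B])\leq500\kappa|B|^2/n.\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pinning} to a uniformly random independent sequence. The numbers $\ln|U|-h_j$, $0\leq j<n$, are non-negative and non-decreasing, and their sum is at most $\kappa n$. Hence they are at most $2\kappa$ for $j\leq\lfloor n/2\rfloor$, and $h_j-h_{j+1}\leq5\kappa/n$ for some $j<\lfloor n/2\rfloor$. By Markov's inequality, some value $\mu$ of $\mu_j$ satisfies
\begin{equation}\label{eq:mu}
\sum_{y\in U}\mu(y)\ln(|U|\mu(y))\leq6\kappa\hspace{1cm}\text{and}\hspace{1cm}a:=a_G(\mu)\leq30\kappa/n.
\end{equation}
It suffices to find a set $B$ of the required size with $2e(G[B])\leq32a|B|^2$.

If $\kappa\leq1/100$, let $B=\{y:\mu(y)\geq1/(2|U|)\}$. The sum in \eqref{eq:mu} is the average over $y\in U$ of $u\ln u-u+1$ at $u=|U|\mu(y)$. This function is non-negative, and exceeds $0.15$ for $u\leq1/2$. So $|B|\geq(1-40\kappa)|U|\geq\max\{e^{-80\kappa},1/2\}|U|$, and $2e(G[B])\leq4a|U|^2\leq16a|B|^2$.

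If $\kappa>1/100$, put $M=e^{-212\kappa}|U|$ and note that $M/100\geq e^{-700\kappa}|U|$. If $M\leq100$, a single vertex will do, so assume that $M>100$. The negative terms of the sum in \eqref{eq:mu} add up to at least $-1$, so its positive terms add up to at most $106\kappa$. Hence the set $U'=\{y:\mu(y)\leq1/M\}$ has $\mu(U')\geq1/2$. Put each $y\in U'$ in $B$ independently with probability $M\mu(y)$. Then $\E|B|\geq M/2$ and $\E\,2e(G[B])\leq M^2a$. By the inequalities of Chebyshev and Markov, with positive probability $|B|\geq M/4$ and $2e(G[B])\leq2M^2a\leq32a|B|^2$.
\end{proof}

\section{Containers from plane sections}\label{sec:planes}

The aim of this section is to approximate the set of points at which $\varphi_B$ is small by a member of a small family that does not depend on $B$. We put $\gamma_0=10^{-3}$ and $g=\lceil q^{1/4}\rceil$, and consider parameters
\[\frac1{\ln q}\leq\gamma\leq\gamma_0,\hspace{1cm}0\leq\lambda\leq\frac{\ln q}{100}.\]
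All estimates are uniform in $\gamma$ and $\lambda$.

\subsection{Containers in a plane}

We start with a supersaturation result for measures.

\begin{lemma}\label{lem:supersaturation}
Let $Z$ be a set of $g$ points in a plane $\pi$, and let $\mu$ be a probability measure on $\pi\setminus Z$. Let $D$ consist of $\lceil(1+\gamma)q\rceil$ points of $\pi\setminus Z$ of largest measure. If $\mu(D)\leq1-\gamma$, then $a_{G_Z}(\mu)\geq\gamma^3g/(3q)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the least measure of a point of $D$. Put $w(y)=\min\{\mu(y),\theta\}$ and $\|w\|=\sum_yw(y)$. Then $\|w\|\geq\gamma$ and $\|w\|\geq\theta|D|$, so that
\[\sum_yw(y)^2\leq\theta\|w\|\leq\frac{\|w\|^2}{(1+\gamma)q}.\]
For a line $\ell$ meeting $Z$, the set $\ell\setminus Z$ is a clique of $G_Z$. If one of these lines has weight $w(\ell)\geq\|w\|\sqrt{g/q}$, then $a_{G_Z}(\mu)\geq\|w\|^2(g-1)/q$ and we are done.

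Otherwise, fix $x\in Z$ and consider the lines of $\pi$ which meet $Z$ in $x$ only. There are at most $q+1$ of them, and their total weight is at least $(1-g\sqrt{g/q})\|w\|=(1-O(q^{-1/8}))\|w\|$. By Cauchy--Schwarz, the pairs on these lines contribute at least
\[\frac{\|w\|^2}{q}\left(1-O(q^{-1/8})-\frac1{1+\gamma}\right)\geq\frac{\gamma^3}{3q}\]
to $a_{G_Z}(\mu)$. Different points $x$ contribute different pairs.
\end{proof}

The next lemma provides containers for sets which are sparse rather than independent. A counting result for sparse sets in locally dense graphs can be found in \cite{Nenadov2}.

\begin{lemma}\label{lem:planecontainers}
For every plane $\pi$ there is a non-empty family $\cD_\pi$ of at most $\exp(q^{0.8})$ subsets of $\pi$, each of size $\lceil(1+\gamma)q\rceil$, with the following property. If $Z,S\subset\pi$ are disjoint, $|Z|=g$, $S\neq\emptyset$ and
\begin{equation}\label{eq:sparseS}
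2e(G_Z[S])\leq10\gamma^4g|S|^2/q,
\end{equation}
then $|S\setminus D|\leq134\gamma|S|$ for some $D\in\cD_\pi$.
\end{lemma}

\begin{proof}
Fix $Z$, and let $\cS$ be any non-empty family of sets $S$ as in the statement. Put $f=\lceil q^{0.77}\rceil$. Choose $S\in\cS$ uniformly, and then choose $X_1,\dots,X_{f+1}\in S$ uniformly and independently. This sequence is exchangeable and $h_0\leq3\ln q$, so for some $j<f$ we have $h_j-h_{j+1}\leq3\ln q/f\leq\gamma^4g/q$. By Lemma \ref{lem:pinning} and \eqref{eq:sparseS},
\[\E\,a_{G_Z}(\mu_j)\leq22\gamma^4g/q.\]
Let $D$ be the set associated with $\mu_j$ in Lemma \ref{lem:supersaturation}, with ties broken in a fixed way. By that lemma and Markov's inequality, $\Pr(\mu_j(D)\leq1-\gamma)\leq66\gamma$. Hence
\[\E\,\frac{|S\setminus D|}{|S|}=\Pr(X_{j+1}\notin D)=\E\,(1-\mu_j(D))\leq67\gamma,\]
and so $|S\setminus D|\leq134\gamma|S|$ with probability at least $1/2$. Being a function of $X_1,\dots,X_j$, the set $D$ takes at most $q^{3f}$ values. One of these values therefore works for a proportion at least $q^{-3f}/2$ of the members of $\cS$.

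Start with the family of all eligible sets $S$, select such a value, discard the sets for which it works, and repeat. Since $\pi$ has fewer than $\exp(q^3)$ subsets, nothing is left after $2q^{3f+3}$ rounds. Doing this for every $Z$ produces at most $2q^{3f+3g+3}\leq\exp(q^{0.8})$ sets.
\end{proof}

\subsection{From planes to the whole space}

\begin{defin}
Let $B$ be a point set. A line is \textbf{heavy} if it contains more than $q^{3/4}$ points of $B$. A point $x$ of $\PG(r,q)$ is a \textbf{$\gamma$-centre} of $B$ if at most $\gamma^4|B|^2/L$ of the pairs counted by $P_B(x)$ lie on lines which are not heavy. The set $B$ is \textbf{$(\lambda,\gamma)$-admissible} if it is thin, has at least $e^{-\lambda}L$ points, and has at least $Lq^{-1/2}$ $\gamma$-centres.
\end{defin}

A uniformly random plane contains a given point with probability $\vartheta=(q^2+q+1)/N$. It contains a given line with probability $\vartheta(q+1)/L$, and this is at most $\vartheta^2$ since $\vartheta\geq(q+1)/L$. In particular, the size of its intersection with a fixed point set has variance at most its mean.

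\begin{lemma}\label{lem:goodplanes}
Let $B$ be $(\lambda,\gamma)$-admissible and put $b=\vartheta|B|$. For at least half of all planes $\pi$ there is a set $D_\pi\in\cD_\pi$ with $|B\cap D_\pi|\geq(1-135\gamma)b$.
\end{lemma}

\begin{proof}
Note that $b\geq(q+1)|B|/L\geq qe^{-\lambda}\geq q^{0.99}$. Let $\pi$ be a random plane and let $Z_0$ be the set of $\gamma$-centres, so that $\vartheta|Z_0|\geq q^{1/2}$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|B\cap\pi|\geq(1-\gamma/2)b$ and $|Z_0\cap\pi|\geq\vartheta|Z_0|/2\geq g$.

Write $n_\ell=|\ell\cap B|$. As $B$ is thin, $\sum_\ell n_\ell(n_\ell-1)(n_\ell-2)\leq L|B|$, so the sum of $n_\ell$ over the heavy lines is at most $2q^{-3/2}L|B|$. The expected number of points of $B$ on heavy lines contained in $\pi$ is thus $O(q^{-1/2}b)$. With probability $1-o(1)$ there are at most $\gamma b/4$ such points.

For $x\in\pi$, let $P'(x)$ be the number of pairs counted by $P_B(x)$ which lie on lines of $\pi$ that are not heavy. Then
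\[\E\sum_{x\in Z_0\cap\pi}P'(x)\leq|Z_0|\cdot\frac{\gamma^4|B|^2}{L}\cdot\frac{\vartheta(q+1)}{L}\leq\vartheta|Z_0|\frac{\gamma^4b^2}{q},\]
and with probability at least $3/4$ the sum is at most four times the right-hand side.

At least half of all planes have all these properties. In such a plane, let $Z$ consist of $g$ points of $Z_0\cap\pi$ with the smallest values of $P'$. Obtain $S$ from $B\cap\pi$ by removing $Z$ and the points on heavy lines of $\pi$. Then $|S|\geq(1-\gamma)b$, and by \eqref{eq:edges},
\[2e(G_Z[S])\leq\sum_{x\in Z}P'(x)\leq8\gamma^4gb^2/q\leq10\gamma^4g|S|^2/q.\]
Lemma \ref{lem:planecontainers} gives a member of $\cD_\pi$ containing at least $(1-134\gamma)(1-\gamma)b$ points of $S$.
\end{proof}

We can now prove the main result of this section. The first item should be compared with the bound $O(t\ln q)$ in Corollary \ref{cor:largem}.

\begin{theorem}\label{thm:cheap}
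There are an absolute constant $c_1\geq1$ and a family $\cW(\lambda,\gamma)$ of point sets such that
\begin{enumerate}
\item $|\cW(\lambda,\gamma)|\leq\exp(c_1(\lambda+\gamma)t)$,
\item $|W|\leq c_1e^{4\lambda}L$ for all $W\in\cW(\lambda,\gamma)$,
\item for every $(\lambda,\gamma)$-admissible set $B$ and every point set $F$, some $W\in\cW(\lambda,\gamma)$ satisfies
\[|F\setminus W|\leq c_1\sum_{x\in F}\varphi_B(x).\]
\end{enumerate}
\end{theorem}

\begin{proof}
The implied constants in this proof are absolute. Put $s=\lceil q^{0.9}\rceil$, $k=\lceil10^4t/s\rceil$ and $n=ks$. Then $10^4t\leq n=O(t)$, $k\geq q^{0.1}$ and $sn=o(L)$. A {\em block} is a sequence of $s$ points. Given $2k$ blocks, let $y_1,\dots,y_n$ be the entries of the first $k$ and $z_1,\dots,z_n$ the entries of the last $k$. Let $W$ be the set of points $x$ for which
\begin{equation}\label{eq:defW}
|\{(i,j):x,y_i,z_j\text{ are distinct and collinear}\}|<10^{-8}n^2/L.
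\end{equation}
Fix $B$ and $F$. We first show that $W$ is likely to have the required properties if the blocks are drawn from plane sections of $B$. We then compare this with a way of drawing blocks that does not involve $B$. \\

\textbf{Informed blocks.} Choose $\pi$ uniformly among the planes of Lemma \ref{lem:goodplanes}, and then choose $s$ points of $B\cap D_\pi$ uniformly and independently. We call the result an {\em informed} block. Recall that $|B\cap D_\pi|\geq b/2$. The distribution $\nu$ of one entry therefore satisfies $\nu(y)\leq2\vartheta\cdot2/b=4/|B|$. In the same way, two entries in different positions take given values $y,z$ with probability at most $8/|B|^2$ if $y\neq z$, and at most $8/(b|B|)$ if $y=z$.

Let $B'=\{y\in B:\nu(y)\geq1/(2|B|)\}$. Then $\nu(B')\geq1/2$, so $|B'|\geq|B|/8$. Let $Q\subset B'$ be such that $u:=s|Q|/|B|\leq1$, and let $\xi$ be the number of entries of an informed block which lie in $Q$. Since $s\leq b$, we have $\E\xi\geq u/2$ and $\E\xi^2\leq4u+8u^2+8us/b\leq20u$. By Cauchy--Schwarz,
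\begin{equation}\label{eq:hit}
\Pr(\text{an informed block meets }Q)\geq\frac{s|Q|}{80|B|}.
\end{equation}
Until the last step of the proof, $W$ is defined by $2k$ independent informed blocks. \\

\textbf{Few points of $F$ are lost.} The left-hand side of \eqref{eq:defW} has expectation at most $16n^2P_B(x)/|B|^2=16\varphi_B(x)n^2/L$. Hence $\Pr(x\notin W)=O(\varphi_B(x))$, and with probability at least $3/4$,
\begin{equation}\label{eq:lost}
|F\setminus W|=O\Big(\sum_{x\in F}\varphi_B(x)\Big).
\end{equation}

\textbf{Most points are on many secants of $B'$.} Put $J=40L/|B|$, and call a line {\em short} if it has at most $J$ points of $B$. Since $|B|\leq 2L$, we have $J-2\geq36L/|B|$. For $y\in B$ we have $P_B(y)\leq L$, so the lines through $y$ which are not short contain at most $L/(J-2)\leq|B|/36$ further points of $B$. Let $\omega(\ell)$ be the number of ordered pairs of distinct points of $B'$ on $\ell$ if $\ell$ is short, and let $\omega(\ell)=0$ otherwise. Then $\omega(\ell)\leq J^2$ and
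\[\Sigma:=\sum_\ell\omega(\ell)\geq|B'|\left(|B'|-1-\frac{|B|}{36}\right)\geq\frac{|B|^2}{100}.\]
For a point $x$, put $\omega(x)=\sum_{\ell\ni x}\omega(\ell)$. The average of $\omega(x)$ is $\bar\omega=(q+1)\Sigma/N\geq\Sigma/L$. If $M$ is the point-line incidence matrix, then $MM^\top$ acts as multiplication by $L-1$ on the vectors with sum zero. As in the expander mixing lemma, it follows that
\[\sum_x(\omega(x)-\bar\omega)^2\leq(L-1)\sum_\ell\omega(\ell)^2\leq LJ^2\Sigma.\]
Call $x$ {\em typical} if $x\notin B$ and $\omega(x)\geq|B|^2/(200L)$. The number of points which are not typical is at most
\[|B|+\frac{LJ^2\Sigma}{(\Sigma/2L)^2}=O(e^{4\lambda}L).\]

\textbf{Few typical points are in $W$.} Fix a typical point $x$. For $z\in B'$, let $\Gamma(z)$ be the set of the other points of $B'$ on the line $xz$ if this line is short, and let $\Gamma(z)=\emptyset$ otherwise. Then $|\Gamma(z)|\leq J$ and $\sum_z|\Gamma(z)|=\omega(x)$, and every point lies in at most $J$ of these sets. Let $Q$ be the set of points $z\in B'$ such that one of the first $k$ blocks meets $\Gamma(z)$. As $nJ\leq|B|$, inequality \eqref{eq:hit} gives
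\[\Pr(z\in Q)\geq1-\exp\left(-\frac{n|\Gamma(z)|}{80|B|}\right)\geq\frac{n|\Gamma(z)|}{160|B|}.\]
So $\E|Q|\geq2v$, where $v=n|B|/(64000L)$. Changing one block changes $|Q|$ by at most $sJ$, and McDiarmid's inequality yields
\[\Pr(|Q|<v)\leq\exp\left(-\frac{2v^2}{ks^2J^2}\right)\leq\exp\big(-\Omega(ke^{-4\lambda})\big)\leq q^{-2},\]
because $ke^{-4\lambda}\geq q^{0.06}$.

Now condition on the first $k$ blocks, suppose that $|Q|\geq v$, and take $Q'\subset Q$ of size $\lceil v\rceil$. Since $sn=o(L)$, we may apply \eqref{eq:hit} to $Q'$. The number of blocks among the last $k$ which meet $Q'$ is thus a binomial variable with mean at least
\[\frac{nv}{80|B|}=\frac{n^2}{5.12\cdot10^6L}\geq16\ln q.\]
With probability at least $1-q^{-2}$ it exceeds half of its mean, and hence exceeds $10^{-8}n^2/L$. Each of these blocks supplies a different pair $(i,j)$ in \eqref{eq:defW}. We conclude that $\Pr(x\in W)\leq2q^{-2}$. The expected number of typical points in $W$ is at most $2N/q^2=o(L)$, so with probability $1-o(1)$,
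\begin{equation}\label{eq:sizeW}
|W|=O(e^{4\lambda}L).
\end{equation}
Altogether, \eqref{eq:lost} and \eqref{eq:sizeW} both hold with probability at least $1/2$. \\

\textbf{Blind blocks.} A {\em blind} block is obtained by choosing a plane $\pi$ uniformly among all planes, then $D\in\cD_\pi$ uniformly, and then $s$ points of $D$ uniformly and independently. This distribution does not depend on $B$ or $F$. Since $b\geq qe^{-\lambda}$ and $|D|\leq(1+2\gamma)q$, the probability of any given sequence as a blind block is at least
\[\frac12\exp(-q^{0.8})\left(\frac{(1-135\gamma)e^{-\lambda}}{1+2\gamma}\right)^s\geq\exp\big(-O((\lambda+\gamma)s)\big)\]
times its probability as an informed block. Here we used that $q^{0.8}\leq\gamma s$. So the set $W$ defined by $2k$ independent blind blocks satisfies \eqref{eq:lost} and \eqref{eq:sizeW} with probability at least $p_0=\exp(-O((\lambda+\gamma)t))$, where $p_0$ does not depend on $B$ or $F$.

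Take $\lceil2N/p_0\rceil$ independent copies of this set, and discard those violating \eqref{eq:sizeW}. There are at most $4^N$ pairs $(B,F)$. For each of them, the probability that no remaining copy satisfies \eqref{eq:lost} is at most $e^{-2N}$. Hence some outcome works for all pairs. As $\ln N=o(\gamma t)$, it is a family of the required size.
\end{proof}

\section{Iterating the container method}\label{sec:iteration}

Put $A=10^6c_1$ and $\varepsilon=(\ln q)^{-1/20}$, and let $C_0$ be a constant which is sufficiently large in terms of $A$ and $r$. Up to and including Proposition \ref{prop:ordered}, we fix an integer $m$ with
\[C_0t\leq m\leq L.\]
An {\em ordered cap} is a sequence of $m$ distinct points forming a cap. Our target is to show that there are at most $((1+o(1))L)^m$ of them, so we can afford to set aside $L^m$ ordered caps several times. We first do so in order to guarantee the centres that Theorem \ref{thm:cheap} requires.

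Call an ordered cap {\em irregular} if there is a set $B$ with at least $q^{-1/100}L$ points and fewer than $Lq^{-1/2}$ $\gamma_0$-centres, such that $\varphi_B(x)\leq\gamma_0^4/100$ for at least $m/4$ entries $x$ of the cap.

\begin{lemma}\label{lem:irregular}
There are at most $L^m$ irregular ordered caps.
\end{lemma}

\begin{proof}
Put $M=4(r+1)\ln q$. For a point set $Y$, let $\sigma_Y(x)$ be the number of lines through $x$ containing at least two points of $Y\setminus\{x\}$, and let $V(Y)=\{x:\sigma_Y(x)\leq M\}$.

Let $B$ be as in the definition. Define $\rho>0$ by $\rho^2\gamma_0^4|B|^2/L=8M$, so that $\rho|B|=O(t)$ and $\rho q^{3/4}=o(1)$. Let $Y$ be a $\rho$-random subset of $B$. For each $x$, the variable $\sigma_Y(x)$ is a sum of independent indicators, one for each line through $x$. A line with $j$ points of $B\setminus\{x\}$ is counted with probability at most $\rho^2j(j-1)/2$. If it is not heavy, this probability is at least $\binom j2\rho^2(1-\rho)^j\geq\rho^2j(j-1)/4$. Therefore $\E\sigma_Y(x)\leq M/25$ if $\varphi_B(x)\leq\gamma_0^4/100$, and $\E\sigma_Y(x)\geq2M$ if $x$ is not a $\gamma_0$-centre.

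By the Chernoff bounds, a point of the first kind is outside $V(Y)$, and a point of the second kind is inside $V(Y)$, with probability at most $e^{-M/4}=q^{-(r+1)}=o(1/N)$. So there is a set $Y$ of size $O(t)$ for which neither ever happens. Then $|V(Y)|<Lq^{-1/2}$, and $V(Y)$ contains at least $m/4$ entries of the cap.

To specify an irregular cap we may thus choose $Y$, a set from Corollary \ref{cor:largem} containing the cap, the positions of the entries in $V(Y)$, and finally the entries. This can be done in at most
\[\exp(O(t\ln q))\cdot2^m\cdot(2L)^mq^{-m/8}\]
ways. The implied constant depends only on $r$, so this is at most $L^m$ when $C_0$ is large.
\end{proof}

\begin{defin}
A \textbf{$(\kappa,E)$-cover} is a family $\cW$ of point sets such that
\begin{enumerate}
\item $|\cW|\leq\exp(A\kappa t)$,
\item $|W|\leq2Le^{A(1+\kappa)}$ for all $W\in\cW$,
\item with at most $EL^m$ exceptions, every ordered cap has at most $A\kappa L/m$ entries outside some $W\in\cW$.
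\end{enumerate}
A \textbf{template} consists of a thin set $U$ together with prescribed points for at most $m/10$ of the positions $1,\dots,m$. The other positions are {\em free}. An ordered cap {\em fits} the template if it has the prescribed entries and its entries in the free positions lie in $U$. A template with $j$ free positions has {\em weight} $((1+\eta)L)^j$.
\end{defin}

The number of ordered caps which fit a template is at most its weight.

\begin{lemma}\label{lem:templates}
Let $\varepsilon\leq\kappa\leq\ln q$ and suppose that there is a $(\kappa,E)$-cover. Then there is a collection of templates of total weight at most $(e^{\kappa/4}L)^m$ such that all but at most $EL^m$ ordered caps fit one of them.
\end{lemma}

\begin{proof}
Let $\cW$ be the cover and put
\[K=\min\{A(1+\kappa),\ln q\},\hspace{1cm}f=7\sqrt{LK}+18\sqrt L/\eta,\hspace{1cm}u=A\kappa L/m.\]
Then $|W|\leq2Le^K$ for $W\in\cW$. Also $f\leq8t\leq8m/C_0$ and $u\leq Am/C_0^2$, so $u+f\leq m/10$. Given an ordered cap with at most $u$ entries outside $W\in\cW$, apply the second part of Lemma \ref{lem:KW} to the set of its entries inside $W$. The cap fits the template with thin set $U(T)$ in which the entries outside $W$ and the entries in $T$ are prescribed.

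The templates arising in this way have total weight at most
\[|\cW|\cdot((1+\eta)L)^m\cdot\sum_{i\leq u}(mq)^i\cdot\sum_{j\leq f}\binom mj(2e^K)^j,\]
where we used $N\leq q(1+\eta)L$. Since $mq+1\leq q^{r+1}$ and $\sum_{j\leq f}\binom mj\leq(em/f)^f$, this is at most
\[L^m\exp\Big(A\kappa t+\eta m+(r+1)u\ln q+f\big(K+2+\ln(m/f)\big)\Big).\]
We check that each of the four terms in the exponent is at most $\kappa m/16$. The first is at most $A\kappa m/C_0$, the second is $o(\varepsilon m)$, and the third is at most $(r+1)A\kappa m/C_0^2$. If $\kappa\geq1$, the fourth is at most $(8m/C_0)(2A\kappa+2+\ln C_0)$. If $\kappa<1$, then $K\leq2A$ and $f=O(\eta m)$, so the fourth is $O(m\eta\ln(1/\eta))=o(\varepsilon m)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\varepsilon\leq\kappa\leq10^{-6}\ln q$. If there is a $(\kappa,E)$-cover, then there is a $(\kappa/2,E+2)$-cover.
\end{lemma}

\begin{proof}
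Split the positions into two halves, of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Consider a template from Lemma \ref{lem:templates}, with thin set $U$, and an ordered cap which fits it. Let $F$ be the set of all entries of the cap in one half, and let $n\geq m/3$ be the number of free positions in the other half. The entries in these $n$ positions form an independent sequence of $G_F[U]$. Call $F$ {\em poor} if $G_F[U]$ has fewer than $(e^{-\kappa}L)^n$ independent sequences of length $n$.

By choosing the entries of the poor half first, we see that the number of ordered caps which fit the template and have a poor half is at most $2e^{-\kappa m/3}$ times its weight. Over all templates this gives at most $2e^{-\kappa m/12}L^m\leq L^m$ ordered caps. We set these aside, together with the irregular caps and the caps which fit no template. In total, at most $(E+2)L^m$ ordered caps are set aside.

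Now take a remaining cap, a template which it fits, and either half $F$. Since $F$ is not poor, $|U|\geq e^{-\kappa}L$. Since also $|U|\leq(1+\eta)L\leq e^\kappa L$, Lemma \ref{lem:sparse} applies to $G_F[U]$ with $2\kappa$ in place of $\kappa$. Using \eqref{eq:edges}, we obtain a thin set $B\subset U$ with
\begin{equation}\label{eq:B}
|B|\geq e^{-\lambda}L\hspace{1cm}\text{and}\hspace{1cm}\sum_{x\in F}\varphi_B(x)\leq\frac{4L\,e(G_F[B])}{|B|^2}\leq\frac{12000\kappa L}{m},
\end{equation}
where $\lambda=1401\kappa\leq(\ln q)/100$. We claim that $B$ is $(\lambda,\gamma)$-admissible for $\gamma=\min\{\kappa,\gamma_0\}$.

If $\kappa<\gamma_0$, then every $x\in B$ has $\varphi_B(x)\leq\eta e^{2\lambda}\leq e^3\eta\leq\varepsilon^4\leq\gamma^4$, so all points of $B$ are $\gamma$-centres. If $\kappa\geq\gamma_0$, we use that the sum in \eqref{eq:B} is at most $t^2/m\leq m/C_0^2$. It follows that at least $m/4$ points $x\in F$ have $\varphi_B(x)\leq\gamma_0^4/100$. The cap is not irregular, so $B$ has at least $Lq^{-1/2}$ $\gamma_0$-centres. This proves the claim.

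By Theorem \ref{thm:cheap}, each half of the cap has at most $12000c_1\kappa L/m$ points outside some member of $\cW(\lambda,\gamma)$. Let $\cW'$ consist of the sets $W_1\cup W_2$ with $W_1,W_2\in\cW(\lambda,\gamma)$. Then $|\cW'|\leq\exp(2804c_1\kappa t)$, its members have size at most $2c_1e^{5604\kappa}L$, and every remaining cap has at most $24000c_1\kappa L/m$ entries outside one of them. As $A=10^6c_1$, the family $\cW'$ is a $(\kappa/2,E+2)$-cover.
\end{proof}

\begin{prop}\label{prop:ordered}
There are at most $(e^\varepsilon L)^m$ ordered caps.
\end{prop}

\begin{proof}
The family whose only member is the set of all points is a $(10^{-6}\ln q,0)$-cover, since $A\geq10^6$. After $O(\ln\ln q)$ applications of Lemma \ref{lem:step} we have a $(\kappa,E)$-cover with $\varepsilon\leq\kappa<2\varepsilon$ and $E=O(\ln\ln q)$. By Lemma \ref{lem:templates}, there are at most $(E+e^{\varepsilon m/2})L^m\leq(e^\varepsilon L)^m$ ordered caps.
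\end{proof}

\subsection{First application: the number of caps in $\PG(r,q)$}

\begin{theorem}\label{thm:count}
For every $r\geq3$ there is a constant $C$ such that the number of caps in $\PG(r,q)$ of size $m\geq Cq^{(r-1)/2}\sqrt{\ln q}$ is at most
\[\binom{(1+o(1))q^{r-1}}{m},\]
where the $o(1)$ term tends to zero as $q\to\infty$, uniformly in $m$.
\end{theorem}

\begin{proof}
Take $C=2C_0$, so that $m\geq C_0t$, and recall that $L=(1+o(1))q^{r-1}$. If $m\geq t\ln^2q$, we use Corollary \ref{cor:largem}. Otherwise $m=o(L)$, and by Proposition \ref{prop:ordered} the number of caps is at most
\[\frac{(e^\varepsilon L)^m}{m!}\leq\binom{e^\varepsilon L+m}{m}.\qedhere\]
\end{proof}

\begin{remark}
For $r=3$, the subsets of an elliptic quadric show that the bound is asymptotically sharp for all $m\leq q^2+1$ in the stated range. For $r\geq4$ we do not have a matching lower bound; one would follow from the existence of caps of size $(1-o(1))q^{r-1}$. The proof needs proper plane sections and says nothing about $r=2$, where the result of \cite{Nenadov} remains the best that we know of.
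\end{remark}

\subsection{Second application: caps in random subsets of $\PG(r,q)$}

Following \cite{MV}, we write $\alpha(\cH_q(p))$ for the size of the largest cap in a $p$-random subset of $\PG(r,q)$, that is, for the independence number of the hypergraph $\cH_q(p)$ of its collinear triples. An event holds {\em a.a.s.} if its probability tends to $1$ as $q\to\infty$.

For the lower bound we use a theorem of Duke, Lefmann and R\"odl. A hypergraph is {\em linear} if any two of its edges share at most one vertex. The theorem is usually stated for large $\Delta$; the remaining values follow by decreasing the constant.

\begin{theorem}\label{thm:DLR}{\rm \cite{DLR}}
There is a constant $c>0$ such that every linear $3$-uniform hypergraph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\geq2$, has an independent set of size at least $cn\sqrt{(\ln\Delta)/\Delta}$.
\end{theorem}

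The lower part of the middle range can be treated in the same way as for Sidon sets \cite{KLRS}.

\begin{lemma}\label{lem:smallp}
If $d:=pN/\sqrt L$ satisfies $1\leq d\leq q^{1/4}$, then a.a.s.\ $\alpha(\cH_q(p))=\Theta\big(\sqrt{L\ln(2d)}\big)$.
\end{lemma}

\begin{proof}
Put $n=pN=d\sqrt L$. The random set a.a.s.\ has $(1+o(1))n$ points.

\textbf{Lower bound.} The number $X$ of its collinear triples has mean $(1+o(1))n^3/(6L)=(1+o(1))nd^2/6$. Considering pairs of triples with three, two or one common points, we find that its variance is $O(\E X+n^4/L^2+n^5/L^2)=o((\E X)^2)$. So a.a.s.\ $X\leq nd^2/5$, and then at most $3n/20$ points are in more than $4d^2$ triples. The expected number of collinear quadruples is at most $n^4/L^2=nd^3/\sqrt L=o(n)$. Remove the points of degree more than $4d^2$, and one point of every collinear quadruple. A.a.s.\ this leaves a linear hypergraph on at least $n/2$ vertices, and we apply Theorem \ref{thm:DLR} with $\Delta=4d^2$.

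\textbf{Upper bound.} Apply the first part of Lemma \ref{lem:KW} to the set of all points, with $R=N/d^2\geq2L$ and $K=2\ln(ed)$. Put $j=\lceil7\sqrt{LK}\rceil\geq9\sqrt L$. If the random set contains a cap of size $2j$, then it contains a set $T$ with $|T|\leq j$ and $|U(T)|\leq R$, together with $j$ points of $U(T)\setminus T$. The probability of this is at most
\[\sum_{i\leq j}\frac{n^i}{i!}\cdot\left(\frac{epR}{j}\right)^j\leq d^je^{\sqrt L}\left(\frac{e\sqrt L}{dj}\right)^j\leq\left(\frac{e^2}{9}\right)^j=o(1).\qedhere\]
\end{proof}

The rest of the range is where Theorem \ref{thm:count} comes in.

\begin{theorem}\label{thm:random}
Let $r\geq3$. Then a.a.s.
\[
\alpha(\cH_q(p))=
\begin{cases}
\Theta(pq^r) & q^{-r}\ll p\leq q^{-(r+1)/2},\\
\Theta\Big(q^{(r-1)/2}\sqrt{\ln(2pq^{(r+1)/2})}\Big) & q^{-(r+1)/2}\leq p\leq q^{-(r-1)/2}\sqrt{\ln q}.
\end{cases}
\]
Moreover, for every $p$ we have a.a.s.
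\begin{equation}\label{eq:upper}
\alpha(\cH_q(p))\leq(1+o(1))pq^{r-1}+O\big(q^{(r-1)/2}\sqrt{\ln q}\big).
\end{equation}
If $r=3$, then a.a.s.\ $\alpha(\cH_q(p))=\Theta(pq^2)$ for $p\geq q^{-1}\sqrt{\ln q}$, and $\alpha(\cH_q(p))=(1+o(1))pq^2$ for $p\gg q^{-1}\sqrt{\ln q}$.
\end{theorem}

\begin{proof}
\textbf{The general upper bound.} Let $m=\lceil Ct\rceil$, with $C$ as in Theorem \ref{thm:count}. By that theorem there is a $\delta=o(1)$ such that the expected number of caps of size $m$ in the random set is at most $((1+\delta)pL)^m/m!$. A cap of size $M\geq m$ contains at least $(M-m)^m/m!$ caps of size $m$. By Markov's inequality,
\[\Pr\big(\alpha(\cH_q(p))\geq m+(1+\eta)(1+\delta)pL\big)\leq(1+\eta)^{-m}=o(1),\]
which proves \eqref{eq:upper}.

\textbf{Medium $p$.} We have $d=pN/\sqrt L=(1+o(1))pq^{(r+1)/2}$ and $d\geq1$. If $d\leq q^{1/4}$, we use Lemma \ref{lem:smallp}. If $d>q^{1/4}$, the assertion is that $\alpha(\cH_q(p))=\Theta(t)$. The lower bound follows from the case $d=q^{1/4}$ by monotonicity, and the upper bound follows from \eqref{eq:upper}.

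\textbf{Small $p$.} The upper bound is given by the number of points. For the lower bound, put $p_1=q^{-(r+1)/2}$ and view the $p$-random set as a $(p/p_1)$-random subset of a $p_1$-random set. The latter a.a.s.\ contains a cap of size $\Omega(p_1q^r)$, of which a.a.s.\ $\Omega(pq^r)$ points are kept.

\textbf{Large $p$ when $r=3$.} The random set a.a.s.\ contains $(1+o(1))pq^2$ points of a fixed elliptic quadric. Together with \eqref{eq:upper}, this gives both statements.
\end{proof}

Finally, the lower bound for random sets shows that the range in Theorem \ref{thm:count} can only be improved by a constant factor.

\begin{cor}\label{cor:sharp}
For every $r\geq3$ there is a constant $c>0$ such that, for all sufficiently large $q$ and $1\leq m\leq cq^{(r-1)/2}\sqrt{\ln q}$, the number of caps of size $m$ in $\PG(r,q)$ is at least $\binom{q^{r-1/4}}{m}$.
\end{cor}

\begin{proof}
Take $p=q^{1/4}\sqrt L/N$. By Lemma \ref{lem:smallp} there is a constant $c>0$ such that, with probability at least $1/2$, a $p$-random set contains a cap of size at least $ct$. It then contains at least $(ct/m)^m$ caps of size $m\leq ct$. Since each cap of size $m$ survives with probability $p^m$, the number of such caps in $\PG(r,q)$ is at least
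\[\frac12\left(\frac{ct}{pm}\right)^m\geq\left(\frac{c\,q^{r-1/4}\sqrt{\ln q}}{2m}\right)^m\geq\binom{q^{r-1/4}}{m}.\qedhere\]
\end{proof}

\end{document}
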